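\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\XX}{\mathcal X}
\newcommand{\hh}{\mathfrak h}
\newcommand{\dd}{\mathfrak d}
\newcommand{\Hf}{H_{\rm f}}
\newcommand{\ain}{a^*_{\rm in}}
\newcommand{\aout}{a^*_{\rm out}}
\newcommand{\ran}{\operatorname{Ran}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\inn}[1]{\langle #1\rangle}
\newcommand{\pair}[1]{\langle\!\langle #1\rangle\!\rangle}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{hyp}{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\title{On the inverse problem of photon scattering in non-relativistic qed}
\author{Claude}
\date{Autonomous unpublished manuscript}
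\maketitle

\begin{abstract}
We prove that in non-relativistic qed an atom or molecule is determined by the way it scatters light from an arbitrarily narrow band of frequencies and directions. We also prove the Hohenberg--Kohn theorem for this model. The coupling is arbitrary and there is no infrared cutoff.
\end{abstract}

\section{Introduction}

Atoms and molecules are observed through the light they scatter. We ask whether this light determines the scatterer when both matter and radiation are quantized. The setting is the standard model of non-relativistic qed \cite{PF}. For its direct scattering problem, asymptotic fields were constructed in \cite{FGS} and amplitudes were expanded in \cite{BFP}. Hasler \cite{Ha} identified the one photon amplitude with a boundary value of the resolvent.

For Schr\"odinger operators, the potential is determined by scattering at high energies \cite{Fa,EW}, and by scattering at one energy if it decays exponentially \cite{No}. For light, it is classical that X-rays measure the Fourier transform of the electron density in lowest order of perturbation theory \cite{WH}. The closest rigorous work we know is \cite{CL}, which treats inverse scattering in a single photon model of quantum optics governed by an equation on $\R^n$. For non-relativistic qed we know of no uniqueness theorem, even at small coupling. There are two obstacles. Photons above the ultraviolet cutoff do not interact, so there are no high energy data. Moreover, photons couple to the electrons and not to the unknown potential.

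We prove that the transition probabilities between photon wave packets determine the number of electrons and the external potential. For a molecule they thus determine the charges and positions of all nuclei. The momenta of the wave packets may be restricted to arbitrarily small open sets. Elastic scattering of one photon suffices, except when the electrons have spin and their $g$-factor is exactly two. In that case we use the process in which one additional soft photon is emitted.

Our second result is the Hohenberg--Kohn theorem \cite{HK} for non-relativistic qed, which is the basis of quantum electrodynamical density functional theory \cite{Ru}. Its proof requires that a ground state does not vanish on a set of positive measure, cf.\ \cite{Li}. For Schr\"odinger and Pauli operators this was shown by Garrigue \cite{Ga}. With a quantized field we are aware of a proof only in the absence of spin and Fermi statistics, where positivity can be used \cite{Hi1}. We prove it for all eigenvectors.

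We assume that there is a ground state below the ionization threshold. Section~\ref{sec:model} contains the model and the two theorems. They are proved in Section~\ref{sec:proofs}, using a unique continuation property which is established in Section~\ref{sec:ucp}.

The proof starts from the idea of \cite{Ha}: Cook's method, an Abelian limit and the pull-through formula express the amplitude through resolvents placed between current operators. We need this identity only in the sense of distributions, so the hypotheses of \cite{Ha} on boundary values are not required. After the cutoff function is divided out, the amplitude is the boundary value of a function of the frequency which is analytic in a strip. The data determine this function, and the strip extends to infinity regardless of the cutoff. At infinity the function tends to a multiple of the Fourier transform of the exact electron density. The use of analyticity and of a limit at fixed momentum transfer is borrowed from potential scattering \cite{Kh,Fa}.

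For $g$-factor two the multiple is zero, because the spin terms cancel the Thomson term. The next order then contains the spin density, and a second continuation, in the frequency of the soft photon, recovers the electron density.

Unique continuation follows from a Carleman estimate with a convexified logarithmic weight, as in \cite{Ho1}. The vector potential is as strong as a derivative and cannot be treated as a perturbation. We therefore keep it in the principal part, together with the field energy.

\section{Model and Statement of Result}\label{sec:model}

Let $\hh=\{f\in L^2(\R^3;\C^3):k\cdot f(k)=0\}$ and let $\mathcal F$ be the bosonic Fock space over $\hh$. The dot product is always bilinear, and inner products are antilinear in the first argument. We write $a(f)=\int\overline{f(k)}\cdot a(k)\,dk$ and $\phi(f)=2^{-1/2}(a(f)+a^*(f))$. Put $\omega(k)=|k|$ and $\Hf=d\Gamma(\omega)$. Let $\hh_\omega$ consist of the $f\in\hh$ with $\|f\|_\omega:=\|(1+\omega^{-1})^{1/2}f\|<\infty$. Then $\|a^\#(f)(\Hf+1)^{-1/2}\|\le\|f\|_\omega$.

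The cutoff function $\kappa:(0,\infty)\to\R$ is measurable and bounded, and decays faster than any power. For some $\Lambda>0$ it is smooth and has no zeros on $(0,\Lambda)$. It includes the charge, and no smallness is assumed. Any nonzero multiple of $1_{(0,\Lambda)}$ is an example. With $c(\omega)=(2\pi)^{-3/2}(2\omega)^{-1/2}\kappa(\omega)$ the fields are
$$
A(x)=\int c(|k|)\big(e^{ik\cdot x}a(k)+e^{-ik\cdot x}a^*(k)\big)dk,\qquad B=\nabla\wedge A .
$$

We consider $N\ge1$ particles of spin $s\in\{0,1/2\}$ with positions $X=(x_1,\dots,x_N)$. The spin operators are $S_l=\sigma_l/2$ if $s=1/2$, and $S_l=0$ otherwise. Let $\HH_0=L^2(\R^{3N};\C^{(2s+1)^N}\otimes\mathcal F)$. The physical space $\HH$ is its symmetric or its antisymmetric subspace. With $p_l=-i\nabla_{x_l}$ and $\pi_l=p_l+A(x_l)$ the Hamiltonian is
\begin{equation}\label{eq:H}
H=\sum_{l=1}^N\big\{\pi_l^2+\mu S_l\cdot B(x_l)+v(x_l)\big\}+\sum_{l<l'}w(x_l-x_{l'})+\Hf .
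\end{equation}
Here $\mu\ge0$ is the $g$-factor, $v,w\in L^2(\R^3)+L^\infty(\R^3)$ are real, and $w$ is even.

For $r=0,1,2$ let $\HH_r\subset\HH_0$ be the space with norm $\|u\|_r=\|(1-\Delta+\Hf)^{r/2}u\|$. By \cite{Hi2,HH}, the operator \eqref{eq:H} is self-adjoint on $\HH_2$ and bounded below. It is reduced by $\HH$, and its spectrum and spectral projections will always refer to $\HH$. Let $E=\inf\sigma(H)$ and $h=H-E$. The ionization threshold is
$$
\Sigma=\lim_{R\to\infty}\inf\{\inn{u,Hu}:u\in\HH\cap\HH_2,\ \|u\|=1,\ u(X)=0\text{ for }|X|<R\}.
$$

\begin{hyp}\label{hyp}
We have $E<\Sigma$, and $E$ is an eigenvalue of $H$.
\end{hyp}

\begin{remark}
For Coulomb molecules with total nuclear charge greater than $N-1$, this is known at all values of the coupling, for the cutoffs considered in \cite{GLL,LL,Gr}. For small coupling see \cite{BFS}.
\end{remark}

We fix a normalized ground state $\psi$, which need not be unique. Its electron density $\rho\in L^1(\R^3)$ is given by
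$$
\int e^{iq\cdot x}\rho(x)\,dx=\inn{\psi,\varrho(q)\psi},\qquad \varrho(q):=\sum_le^{iq\cdot x_l}.
$$
Fix $\delta,\beta>0$ with $E+\delta+4\beta^2<\Sigma$ and put $\Pi=1_{h\le\delta}$. By \cite[Theorem 1]{Gr},
\begin{equation}\label{eq:decay}
\|e^{2\beta|X|}\Pi\|<\infty .
\end{equation}

For an open set $U\subset\{0<|k|<\Lambda\}$ let $\dd(U)=\hh\cap C_c^\infty(U;\C^3)$. We write $\dd$ if $U$ is the whole punctured ball. For $f\in\dd$ and $\Phi\in\ran\Pi$ let $f_t=e^{-it\omega}f$ and $\Phi_t=e^{-ith}\Phi$, and define
\begin{equation}\label{eq:asy}
a^*_{\rm out/in}(f)\Phi=\lim_{t\to\pm\infty}e^{ith}a^*(f_t)\Phi_t .
\end{equation}
By Lemma~\ref{lem:cook} the limits exist, and $\aout(f')\psi\in\ran\Pi$ if $f'$ is supported in $\{|k|\le\delta\}$. Hence we can define the amplitudes for one and for two outgoing photons,
$$
\mathcal A_1(f,g)=\inn{\aout(f)\psi,\ain(g)\psi},\qquad
\mathcal A_2(f,f',g)=\inn{\aout(f)\aout(f')\psi,\ain(g)\psi}.
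$$

We now compare two systems, marked by superscripts. They have the same $\kappa,s,\mu,w$ and statistics, while $N$ and $v$ may differ. We choose $\delta$ and $\beta$ admissible for both.

\begin{theorem}\label{thm:main}
Suppose both systems satisfy Hypothesis~\ref{hyp}. Let $U,U'\subset\{0<|k|<\Lambda\}$ be open sets such that $|k|=|k'|$ for some $k\in U$ and $k'\in U'$. Assume one of the following.
\begin{itemize}
\item[(a)] $\mu s\ne1$, and $|\mathcal A_1^{(1)}|=|\mathcal A_1^{(2)}|$ on $\dd(U)\times\dd(U')$.
\item[(b)] $\mu s=1$, and $|\mathcal A_2^{(1)}|=|\mathcal A_2^{(2)}|$ on $\dd(U)\times\dd(\{0<|k|<\epsilon\})\times\dd(U')$ for some $0<\epsilon\le\min\{\delta,\Lambda\}$.
\end{itemize}
Then $\rho^{(1)}=\rho^{(2)}$, $N^{(1)}=N^{(2)}$, and $v^{(1)}-v^{(2)}$ is constant.
\end{theorem}

In the second theorem we allow a static external current. It adds to $H$ a term $\phi(j)$ with $j\in\hh_\omega$, which is infinitesimally $H$-bounded. Hypothesis~\ref{hyp} is not needed.

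\begin{theorem}\label{thm:HK}
Let $N^{(1)}=N^{(2)}$, and let $\psi^{(1)},\psi^{(2)}$ be normalized ground states of $H^{(1)}+\phi(j^{(1)})$ and $H^{(2)}+\phi(j^{(2)})$. Suppose they have the same electron density and give the same expectation to $\phi(j^{(1)}-j^{(2)})$. Then $j^{(1)}=j^{(2)}$, and $v^{(1)}-v^{(2)}$ is constant.
\end{theorem}

\begin{remark}
For currents coupled to the vector potential, the second assumption holds if the mean vector potentials agree. Thus Theorem~\ref{thm:HK} proves the correspondence proposed in \cite{Ru}.
\end{remark}

\begin{remark}
If $v^{(1)}$ and $v^{(2)}$ are sums of Coulomb potentials, the constant in Theorem~\ref{thm:main} is zero, and the two molecules have the same nuclei at the same places. The theorem asserts uniqueness only and contains no stability estimate. We do not know whether $\mathcal A_1$ alone suffices when $\mu s=1$.
\end{remark}

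\section{Proofs}\label{sec:proofs}

We first write the amplitudes as boundary values of analytic functions, and then compute the limits of these functions at infinity.

Let $\inn{X}=(1+|X|^2)^{1/2}$ and $\XX_r=e^{-2\beta\inn{X}}\HH_r$, with the natural norm. The maps $\pi_l:\XX_{r+1}\to\XX_r$ and $h:\XX_2\to\XX_0$ are bounded. So is $\Pi:\HH\to\XX_2$. To see this, let $F=\exp(2\beta\inn{X}/(1+\eta\inn{X}))$ with $0<\eta\le1$, and let $\Phi\in\ran\Pi$. Since $|\nabla F|+|\Delta F|\le CF$, we have $\|[h,F]\Phi\|\le C\|F\Phi\|_1$. Together with $\|u\|_1^2\le\|u\|\,\|u\|_2$ this gives $\|F\Phi\|_2\le C(\|Fh\Phi\|+\|F\Phi\|)$. Now use \eqref{eq:decay} and let $\eta\downarrow0$.

For $k,\varepsilon\in\C^3$ with $|\im k|<2\beta$ we define the current
$$
J(k,\varepsilon)=\sum_le^{ik\cdot x_l}J_l(k,\varepsilon),\qquad
J_l(k,\varepsilon)=2\varepsilon\cdot\pi_l+i\mu S_l\cdot(k\wedge\varepsilon).
$$
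The operator $J(k,\varepsilon)\Pi$ is bounded and analytic in $(k,\varepsilon)$. We use it with $k\cdot\varepsilon=0$, in which case the formal adjoint of $J(k,\varepsilon)$ is $J(-\bar k,\bar\varepsilon)$. Accordingly $\Pi J(k,\varepsilon)$ means $(J(-\bar k,\bar\varepsilon)\Pi)^*$. The canonical commutation relations give, as forms on $\HH_2$,
\begin{equation}\label{eq:comm}
[h,a^*(f)]=a^*(\omega f)+D(f),\qquad D(f):=\int c(|k|)J(k,f(k))\,dk .
\end{equation}

The adjoint of \eqref{eq:comm} yields the pull-through formula \cite{Fr}: for $\Phi\in\ran\Pi$, almost every $k$, and $\varepsilon\perp k$,
$$
\varepsilon\cdot a(k)\Phi=(h+|k|)^{-1}\big(\varepsilon\cdot a(k)h\Phi-c(|k|)J(-k,\varepsilon)\Phi\big).
$$
Let $\nu_0\le\delta$ and $\Phi\in\ran1_{h\le\nu_0}$, and let $g\in\dd$ be supported in $\{|k|>\nu_0\}$. Iteration gives
\begin{equation}\label{eq:pull}
a(g)\Phi=-\sum_{r\ge0}\int c(|k|)(h+|k|)^{-r-1}J\big(-k,\overline{g(k)}\big)h^r\Phi\,dk .
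\end{equation}
The remainder tends to zero because $\|\Hf^{1/2}h^r\Phi\|\le C\nu_0^r$. For $\Phi=\psi$ only $r=0$ contributes, and $g\in\dd$ is arbitrary.

The next lemma and proposition follow the scheme of \cite[Section 3]{Ha}.

\begin{lemma}\label{lem:cook}
Let $f,g\in\dd$ and $\Phi\in\ran\Pi$.
\begin{itemize}
\item[(a)] We have $\|D(f_t)\Pi\|\le C\inn{t}^{-2}$. The limits \eqref{eq:asy} exist, and
$$
\aout(f)\Phi-\ain(f)\Phi=i\int_\R e^{ith}D(f_t)\Phi_t\,dt .
$$
\item[(b)] We have $\inn{\ain(f)\Phi,\ain(g)\psi}=\inn{f,g}\inn{\Phi,\psi}$. The maps $g\mapsto a^*_{\rm out/in}(g)\psi$ are isometries which intertwine $\omega$ and $h$.
\item[(c)] For $\eta\ne0$ the vector
$$
\Psi_\eta(g)=a^*(g)\psi-\int c(|k|)(h-|k|-i\eta)^{-1}J(k,g(k))\psi\,dk
$$
satisfies $\|\Psi_\eta(g)\|\le C\|g\|_\omega$. It tends to $\ain(g)\psi$ as $\eta\downarrow0$, and to $\aout(g)\psi$ as $\eta\uparrow0$.
\end{itemize}
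\end{lemma}

\begin{proof}
(a) The function $k\mapsto c(|k|)J(k,f(k))\Pi$ is smooth with compact support away from zero. Two integrations by parts in $|k|$ give the bound. By \eqref{eq:comm},
\begin{equation}\label{eq:cook}
e^{ith}a^*(f_t)\Phi_t=a^*(f)\Phi+i\int_0^te^{it'h}D(f_{t'})\Phi_{t'}\,dt' ,
\end{equation}
and the other claims follow.

(b) We have
$$
\inn{a^*(f_t)\Phi_t,a^*(g_t)\psi}=\inn{f,g}\inn{\Phi,\psi}+\inn{a(g_t)\Phi_t,a(f_t)\psi}.
$$
Here $a(g_t)\Phi_t$ is bounded, and $a(f_t)\psi\to0$ as $t\to\pm\infty$ by the Riemann--Lebesgue lemma. A shift of $t$ in \eqref{eq:asy} gives $e^{-ith}a^*_{\rm out/in}(g)\psi=a^*_{\rm out/in}(g_t)\psi$.

(c) By \eqref{eq:cook} and the spectral theorem, for $\eta>0$,
$$
\Psi_{\pm\eta}(g)=\eta\int_0^\infty e^{-\eta t}e^{\mp ith}a^*(g_{\mp t})\psi\,dt .
$$
This implies both the bound and the convergence.
\end{proof}

From now on let $0<\nu_0\le\min\{\delta,\beta/8\}$. A state $\Phi\in\ran1_{h\le\nu_0}$ need not have a sharp energy $\nu$. To average over this energy we define, for $Y\in C^1([0,\nu_0];\HH)$,
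$$
\pair{\Phi,Y(\nu)}=\inn{\Phi,Y(0)}+\int_0^{\nu_0}\inn{1_{h>\nu}\Phi,Y'(\nu)}\,d\nu .
$$
This is a bounded linear functional of $Y$. For a scalar function $\chi$ and a fixed vector $Y_0$ the spectral theorem gives
\begin{equation}\label{eq:pair}
\pair{\Phi,\chi(\nu)Y_0}=\inn{\Phi,\chi(h)Y_0}.
\end{equation}
Clearly $\pair{\psi,Y(\nu)}=\inn{\psi,Y(0)}$.

Given directions $\theta,\theta'\in S^2$ and real polarizations $\varepsilon\perp\theta$, $\varepsilon'\perp\theta'$, put $k=(\zeta-\nu)\theta$ and $k'=\zeta\theta'$, and define
\begin{align}
T_\nu(\zeta,z)=\Pi\big\{&2\,\varepsilon\cdot\varepsilon'\varrho(k'-k)-J(-k,\varepsilon)(h-z)^{-1}J(k',\varepsilon')\notag\\
&-J(k',\varepsilon')(h+\zeta-\nu)^{-1}J(-k,\varepsilon)\big\}\psi .\label{eq:T}
\end{align}
This vector is analytic in $(\nu,\zeta,z)$ as long as $|\im k|,|\im k'|<\beta$ and the resolvents exist. In particular, for real $\nu$ the function $T_\nu(\zeta,\zeta)$ is analytic in the strip
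$$
\mathbb S=\{\zeta\in\C:0<\im\zeta<\beta\}.
$$

Let $P_\theta$ be the projection onto $\theta^\perp$. For real $\varphi\in C_c^\infty((0,\Lambda))$, real $\chi\in C^\infty(S^2)$ and $y\in\R^3$ we define $f_{\varphi,\chi,y}\in\dd$ by
$$
f_{\varphi,\chi,y}(\omega\theta)=\frac{\varphi(\omega)\chi(\theta)}{\omega^2c(\omega)}P_\theta y .
$$

\begin{proposition}\label{prop:red}
Let $\Phi\in\ran1_{h\le\nu_0}$, $f=f_{\varphi_1,\chi,y}$ and $g=f_{\varphi,\chi',y'}$, where $\varphi_1=1$ on $\operatorname{supp}\varphi-[0,\nu_0]$. Then, with $\varepsilon=P_\theta y$ and $\varepsilon'=P_{\theta'}y'$,
\begin{align*}
&\inn{\aout(f)\Phi,\ain(g)\psi}-\inn{f,g}\inn{\Phi,\psi}\\
&\quad=-2\pi i\lim_{\eta\downarrow0}\iiint\varphi(\omega')\chi(\theta)\chi'(\theta')\pair{\Phi,T_\nu(\omega',\omega'+i\eta)}\,d\theta\,d\theta'\,d\omega' .
\end{align*}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:cook} the left side equals
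$$
-i\int\inn{D(f_t)\Phi_t,\ain(g_t)\psi}\,dt=-i\lim_{\eta\downarrow0}\int\inn{D(f_t)\Phi_t,\Psi_\eta(g_t)}\,dt .
$$
Dominated convergence applies since the integrand is $O(\inn{t}^{-2})$ uniformly in $\eta$. We insert the definition of $\Psi_\eta$ and use
$$
\inn{D(f_t)\Phi_t,a^*(g_t)\psi}=\inn{[a(g_t),D(f_t)]\Phi_t,\psi}+\inn{a(g_t)\Phi_t,D(f_t)^*\psi}.
$$
To the last term we apply \eqref{eq:pull}. By \eqref{eq:pair} we have $\inn{h^r\Phi_t,Y_0}=\pair{\Phi,\nu^re^{it\nu}Y_0}$. Moreover, $\sum_r\nu^r(h+\omega')^{-r-1}=(h+\omega'-\nu)^{-1}$ in $C^1([0,\nu_0])$, uniformly for $\omega'\in\operatorname{supp}\varphi$. Thus $\inn{D(f_t)\Phi_t,\Psi_\eta(g_t)}=\pair{\Phi,Y_t(\nu)}$ with
$$
Y_t(\nu)=\int e^{it(\nu+\omega-\omega')}\varphi_1(\omega)\varphi(\omega')\chi(\theta)\chi'(\theta')\,\widetilde T\,d\omega\,d\omega'\,d\theta\,d\theta' .
$$
Here $\widetilde T$ is the right side of \eqref{eq:T} with $\zeta=\omega'$ and $z=\omega'+i\eta$, but with $k=\omega\theta$.

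For fixed $\eta$, integration by parts in $\omega$ shows that the $C^1$ norm of $Y_t$ decays rapidly in $t$. So we may integrate over $t$ inside the pairing. Fourier inversion produces the factor $2\pi$ and sets $\omega=\omega'-\nu$, where $\varphi_1=1$.
\end{proof}

The next lemma says that an electron which absorbs a momentum of size $t$ has energy close to $t^2$. It is formulated in $\HH_0$, without permutation symmetry.

\begin{lemma}\label{lem:high}
Let $n\in S^2$ and $C_0>0$. Suppose that $t\ge1$, $k,k'\in\C^3$ and $z\in\C$ satisfy
$$
|k-tn|,|k'-tn|\le C_0,\quad|\im k|,|\im k'|\le\beta,\quad|z|\le C_0t,\quad|\im z|\ge C_0^{-1}.
$$
Define
$$
Q_{l'l}(u',u)=\inn{e^{i\bar k\cdot x_{l'}}u',(h-z)^{-1}e^{ik'\cdot x_l}u}.
$$
Then, for $r=0,1,2$ and with $C$ independent of $t,k,k',z$,
\begin{equation}\label{eq:Qbound}
|Q_{l'l}(u',u)|\le Ct^{-2}\|u'\|_{\XX_r}\|u\|_{\XX_{2-r}} .
\end{equation}
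If $t\to\infty$, the vectors $k-tn$ and $k'-tn$ converge, and $k'-k\to q$, then for $u'\in\XX_r$ and $u\in\XX_{2-r}$
\begin{equation}\label{eq:Qlim}
t^2Q_{l'l}(u',u)\to\delta_{l'l}\inn{u',e^{iq\cdot x_l}u}.
\end{equation}
\end{lemma}

\begin{proof}
Multiplication by $e^{i\xi\cdot x_l}$ maps $\XX_r$ to $\HH_r$, and is norm continuous in $\xi$ for $|\im\xi|\le\beta$. It is therefore enough to treat $k=k'=tn$ with the spaces $\HH_r$ in place of $\XX_r$.

Put $R=(h-z)^{-1}$ and $e_l=e^{itn\cdot x_l}$. We have $\|R\|\le C$. Since $h$ has domain $\HH_2$, also $\|R(1-\Delta)\|\le Ct$. The vector $e_l1_{|p_l|\le t/2}u$ has momentum $|p_l|\ge t/2$, and $\|1_{|p_l|>t/2}u\|\le2t^{-1}\|u\|_1$. Hence
$$
\|Re_lu\|\le Ct^{-1}\|u\|_1 .
$$
For $u\in\HH_2$ we have the identity
\begin{equation}\label{eq:rid}
t^2Re_lu=e_lu-Re_l(2tn\cdot\pi_l-z)u-Re_lhu ,
\end{equation}
and so $\|Re_lu\|\le Ct^{-2}\|u\|_2$. The same holds for $R^*$. This proves \eqref{eq:Qbound} for $r=0,2$, and the three lines theorem gives $r=1$.

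For $u,u'\in\HH_2$, \eqref{eq:rid} and \eqref{eq:Qbound} give $t^2Q_{l'l}(u',u)=\inn{e_{l'}u',e_lu}+O(t^{-1})$. If $l\ne l'$, two integrations by parts in $x_l$ show that
\begin{equation}\label{eq:off}
|\inn{e_{l'}u',e_lu}|\le Ct^{-2}\|u'\|_2\|u\|_2 .
\end{equation}
This proves \eqref{eq:Qlim} for such vectors. The general case follows by density from \eqref{eq:Qbound}.
\end{proof}

For $s=1/2$ we introduce the operators
$$
M(q)=\sum_l\sigma_le^{iq\cdot x_l},\qquad
\Gamma(q)=\sum_l\sigma_l\cdot\big(\pi_le^{iq\cdot x_l}+e^{iq\cdot x_l}\pi_l\big).
$$

\begin{proposition}\label{prop:lim}
Let $n,m\in S^2$ and $\xi\in\R^3$ be mutually orthogonal, and let $\nu\in\C$ with $|\nu|\le\beta/4$. Put
$$
\zeta=t+i\beta/2,\qquad\theta=n,\qquad\theta'=\frac{tn+\xi}{|tn+\xi|},\qquad q=\nu n+\xi .
$$
Then the following limits hold weakly as $t\to\infty$.
\begin{itemize}
\item[(a)] If $\varepsilon=\varepsilon'=m$, then $T_\nu(\zeta,\zeta)\to2(1-\mu^2s^2)\,\Pi\varrho(q)\psi$.
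\item[(b)] If $\mu s=1$, $\varepsilon=m$ and $\varepsilon'=m\wedge\theta'$, then $tT_\nu(\zeta,\zeta)$ is bounded uniformly in $\nu$ and in large $t$, and
$$
tT_\nu(\zeta,\zeta)\to-2i\,\Pi\big(\Gamma(q)-n\cdot M(q)\big)\psi .
$$
\end{itemize}
\end{proposition}

\begin{proof}
Let $\Phi\in\ran\Pi$ and $b=n\wedge m$. Note that $k'-k\to q$. We have
$$
\inn{\Phi,T_\nu(\zeta,\zeta)}=2\,\varepsilon\cdot\varepsilon'\inn{\Phi,\varrho(k'-k)\psi}-W-W',
$$
where
\begin{align*}
W&=\sum_{l,l'}Q_{l'l}\big(J_{l'}(-k,\varepsilon)^*\Phi,\,J_l(k',\varepsilon')\psi\big),\\
W'&=\sum_{l,l'}Q'_{l'l}\big(J_{l'}(k',\varepsilon')^*\Phi,\,J_l(-k,\varepsilon)\psi\big).
\end{align*}
Here $Q$ is the form of Lemma~\ref{lem:high} with $z=\zeta$. The form $Q'$ arises from it on replacing $(n,k,k',z)$ by $(-n,-k',-k,\nu-\zeta)$, which does not change $q$.

(a) As maps from $\XX_2$ to $\XX_1$,
$$
t^{-1}J_l(k',m)\to i\mu S_l\cdot b,\qquad t^{-1}J_l(-k,m)\to-i\mu S_l\cdot b ,
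$$
and the formal adjoints converge likewise. Since $(S_l\cdot b)^2=s^2$, Lemma~\ref{lem:high} with $r=1$ shows that $W$ and $W'$ both tend to $\mu^2s^2\inn{\Phi,\varrho(q)\psi}$.

(b) Now $\varepsilon\cdot\varepsilon'=0$ and $\varepsilon'\to-b$. We denote components along $n,m,b$ by superscripts. Then
$$
J_l(k',\varepsilon')=2\varepsilon'\cdot\pi_l+i\zeta\sigma_l^m,\qquad
J_l(-k,\varepsilon)=2\pi_l^m-i(\zeta-\nu)\sigma_l^b .
$$
For a one particle expression $O$ write $\inn{O}=\sum_l\inn{\Phi,O_l\psi}$. We sort the terms of $W+W'$ by their number of Pauli matrices.

The terms without a Pauli matrix are $O(t^{-2})$ by \eqref{eq:Qbound}. By \eqref{eq:Qlim}, those with one Pauli matrix add up to
\begin{equation}\label{eq:one}
\frac{2i}t\big\langle\sigma^m(\pi^me^{iq\cdot x}+e^{iq\cdot x}\pi^m)+\sigma^b(\pi^be^{iq\cdot x}+e^{iq\cdot x}\pi^b)\big\rangle+o(t^{-1}).
\end{equation}
In the terms with two Pauli matrices both arguments lie in $\XX_2$. There we use the identity
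$$
(k'\cdot k')\,Q_{l'l}(u',u)=\inn{e^{i\bar k\cdot x_{l'}}u',e^{ik'\cdot x_l}u}-Q_{l'l}\big(u',(2k'\cdot\pi_l-z+h)u\big)
$$
and its analogue for $Q'$. Recall that $\sigma^m\sigma^b=-\sigma^b\sigma^m=i\sigma^n$. By Lemma~\ref{lem:high} and \eqref{eq:off}, the contributions to $W$ and to $W'$ are, up to $o(t^{-1})$,
\begin{align*}
&-i\,\frac{\zeta-\nu}{\zeta}\inn{\sigma^ne^{i(k'-k)\cdot x}}+\frac it\inn{\sigma^ne^{iq\cdot x}(2\pi^n-1)},\\
&\phantom{-}\;i\,\frac{\zeta}{\zeta-\nu}\inn{\sigma^ne^{i(k'-k)\cdot x}}+\frac it\inn{\sigma^ne^{iq\cdot x}(2\pi^n-1)} .
\end{align*}
Their sum is $2it^{-1}\inn{\sigma^ne^{iq\cdot x}(2\pi^n+\nu-1)}+o(t^{-1})$. Since $n\cdot q=\nu$, we have $e^{iq\cdot x}(2\pi^n+\nu)=\pi^ne^{iq\cdot x}+e^{iq\cdot x}\pi^n$. Adding \eqref{eq:one} gives the stated limit.

The same decomposition, with \eqref{eq:Qbound} in place of \eqref{eq:Qlim}, gives $|W+W'|\le Ct^{-1}\|\Phi\|$ uniformly in $\nu$.
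\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HK}]
Put $u=v^{(2)}-v^{(1)}$ and $j=j^{(2)}-j^{(1)}$. By assumption, $\sum_lu(x_l)+\phi(j)$ has the same expectation $\gamma$ in both ground states. The variational principle gives $E^{(2)}\le E^{(1)}+\gamma$ and $E^{(1)}\le E^{(2)}-\gamma$ for the ground state energies. So equality holds, and $\psi^{(1)}$ is a ground state of both operators. Subtracting the eigenvalue equations we find
$$
\Big(\sum_lu(x_l)+\phi(j)-\gamma\Big)\psi^{(1)}(X)=0\quad\text{for almost every }X .
$$
A field operator $\phi(j)$ with $j\ne0$ has no eigenvalues, hence $j=0$. By Theorem~\ref{thm:ucp} below, $\psi^{(1)}(X)\ne0$ almost everywhere. Thus $\sum_lu(x_l)=\gamma$ almost everywhere, and $u$ is constant by Fubini's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\underline{Step 1: The phase.} On finite dimensional subspaces the two amplitudes are polynomials in the coordinates, where those of the antilinear arguments are conjugated. Away from the zeros their quotient is holomorphic and has modulus one, so it is constant. Hence the amplitudes differ by a constant factor $\lambda$ with $|\lambda|=1$.

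We say that a quantity $F$ \emph{agrees} if $F^{(1)}=\lambda F^{(2)}$. It suffices to show that
\begin{equation}\label{eq:goal}
\inn{\psi,\varrho(\xi)\psi}\text{ agrees for all }\xi\in\R^3 .
\end{equation}
Indeed, $\xi=0$ gives $N^{(1)}=\lambda N^{(2)}$, so $\lambda=1$ and $N^{(1)}=N^{(2)}$. Then $\rho^{(1)}=\rho^{(2)}$, and Theorem~\ref{thm:HK} applies.

\medskip\noindent
\underline{Step 2: Continuation.} Choose an open interval $I_1\subset(0,\Lambda)$ and disjoint nonempty open sets $\Theta,\Theta'\subset S^2$ with $I_1\Theta\subset U$ and $I_1\Theta'\subset U'$. Choose $\nu_0$ and an open interval $I$ so that $\bar I-[0,\nu_0]\subset I_1$. In case (a) let $\Phi=\psi$. In case (b) take $\nu_0\le\epsilon$ and let $\Phi=\aout(f')\psi$ with $f'\in\dd(\{0<|k|<\nu_0\})$.

Apply Proposition~\ref{prop:red} with $\varphi_1,\varphi,\chi,\chi'$ supported in $I_1,I,\Theta,\Theta'$, respectively. Then $\inn{f,g}=0$, so the left side agrees. By Lemma~\ref{lem:bv},
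$$
\iint\chi(\theta)\chi'(\theta')\pair{\Phi,T_\nu(\zeta,\zeta)}\,d\theta\,d\theta'
$$
agrees for $\zeta\in\mathbb S$ near $I$, and hence on all of $\mathbb S$. The functions $\chi,\chi'$ are arbitrary. For fixed $y,y'$ the pairing is real analytic in $(\theta,\theta')$ on the connected manifold $S^2\times S^2$. Therefore
\begin{equation}\label{eq:agree}
\pair{\Phi,T_\nu(\zeta,\zeta)}\text{ agrees for all }\zeta\in\mathbb S\text{ and all }\theta,\theta',\varepsilon,\varepsilon' .
\end{equation}
In case (a), Proposition~\ref{prop:lim}(a) with $\nu=0$ now gives \eqref{eq:goal}. The remaining steps treat case (b).

\medskip\noindent
\underline{Step 3: The soft photon.} Fix $n\in S^2$ and a real $\xi\perp n$, and expand
$$
O(\nu):=\Gamma(\nu n+\xi)-n\cdot M(\nu n+\xi)=\sum_{r\ge0}\nu^rO_r,\qquad|\nu|<\beta .
$$
By Proposition~\ref{prop:lim}(b) and Cauchy's formula, the $r$-th Taylor coefficient of $\nu\mapsto tT_\nu(\zeta,\zeta)$ is bounded by $C(4/\beta)^r$, and it converges weakly to $-2i\Pi O_r\psi$. Since $\nu_0\le\beta/8$, it follows from \eqref{eq:pair} and \eqref{eq:agree} that
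\begin{equation}\label{eq:ser}
\sum_r\inn{h^r\Phi,O_r\psi}=\sum_r\inn{\aout(\omega^rf')\psi,O_r\psi}
\end{equation}
agrees.

For $\theta\in S^2$, real $\varepsilon\perp\theta$ and $k=\zeta\theta$ we define
$$
G_O(\zeta,z)=\big\langle\psi,\big\{O'-J(-k,\varepsilon)(h-z)^{-1}O-O(h+\zeta)^{-1}J(-k,\varepsilon)\big\}\psi\big\rangle .
$$
The term $O'$ accounts for the commutator $[a(f'),O]$. It is zero if $O$ is a component of $M(q)$, and it is $2\varepsilon\cdot M(q-k)$ if $O=\Gamma(q)$. The definition extends linearly.

In \eqref{eq:ser} we replace $\aout(\omega^rf')\psi$ by $\Psi_{-\eta}(\omega^rf')$. The norm of this vector is at most $C\nu_0^r$, so the limit $\eta\downarrow0$ can be taken outside the sum. We then commute $a(\omega^rf')$ through $O_r$, use \eqref{eq:pull}, and resum the series. For $f'=f_{\varphi,\chi,y}$ and $\varepsilon=P_\theta y$ this shows that \eqref{eq:ser} equals
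$$
\lim_{\eta\downarrow0}\iint\varphi(\omega)\chi(\theta)\,G_{O(\omega)}(\omega,\omega+i\eta)\,d\theta\,d\omega .
$$
Apply Lemma~\ref{lem:bv} on the interval $(\nu_0/3,\nu_0/2)$. As in Step 2, $G_{O(\zeta)}(\zeta,\zeta)$ agrees for all $\zeta\in\mathbb S$ and all $\theta,\varepsilon$.

\medskip\noindent
\underline{Step 4: The spin density.} Fix $\theta$ and $\varepsilon$. Let $d_0(\zeta,q)\in\C$ and $d(\zeta,q)\in\C^3$ denote $G_O^{(1)}(\zeta,\zeta)-\lambda G_O^{(2)}(\zeta,\zeta)$ for $O=\Gamma(q)$ and $O=M(q)$, respectively. They are analytic for $\zeta\in\mathbb S$ and $|\im q|<\beta$. Step 3 and analytic continuation in $\xi$ give
\begin{equation}\label{eq:cone}
d_0(\zeta,q)=n\cdot d(\zeta,q)\qquad\text{whenever }n\in S^2\text{ and }n\cdot q=\zeta .
\end{equation}
Let $m\in S^2$ and $m\cdot q=0$, and suppose that $\re q$ and $\im q$ are linearly independent. Every sufficiently small $\zeta\in\mathbb S$ is then of the form $n_0\cdot q$ with a real $n_0\perp m$, $|n_0|<1$. Insert $n=n_0\pm(1-|n_0|^2)^{1/2}m$ in \eqref{eq:cone} and subtract. This gives $m\cdot d(\zeta,q)=0$. By analyticity in $\zeta$ and continuity in $q$, the same holds for all $\zeta\in\mathbb S$ and all $q$ with $m\cdot q=0$ and $|\im q|<\beta$.

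\medskip\noindent
\underline{Step 5: The second limit.} Given $\xi\in\R^3$, choose unit vectors $m\perp\xi$ and $\theta\perp m$. Put $\varepsilon=m\wedge\theta$, $\zeta=t+i\beta/2$ and $q=\zeta\theta+\xi$. By Step 4, $G_{m\cdot M(q)}(\zeta,\zeta)$ agrees. We have $J_l(-\zeta\theta,\varepsilon)=2\varepsilon\cdot\pi_l-i\zeta\,\sigma_l\cdot m$. Apply Lemma~\ref{lem:high} to the two resolvent terms, with $(k,k',z)=(\zeta\theta,q,\zeta)$ and $(-q,-\zeta\theta,-\zeta)$. Since $(\sigma_l\cdot m)^2=1$, we obtain
$$
t\,G_{m\cdot M(q)}(\zeta,\zeta)\to2i\inn{\psi,\varrho(\xi)\psi}\qquad(t\to\infty).
$$
This proves \eqref{eq:goal}.
\end{proof}

\section{Verification of the Unique Continuation Property}\label{sec:ucp}

In this section we prove the theorem which was used above. It needs no permutation symmetry and does not use Hypothesis~\ref{hyp}. Fix $j\in\hh_\omega$ and $E'\in\R$, and put $H'=H+\phi(j)-E'$.

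\begin{theorem}\label{thm:ucp}
If $\psi\in\HH_2$ satisfies $H'\psi=0$ and vanishes on a subset of $\R^{3N}$ of positive measure, then $\psi=0$.
\end{theorem}

Let $d=3N$, and collect the kinetic momenta in the vector $\pi=(\pi^1,\dots,\pi^d)$. Put $K=\Hf+1$ and $P=\pi\cdot\pi+K$. Since $P\ge1$ is self-adjoint on $\HH_2$,
\begin{equation}\label{eq:ell}
\|u\|_2\le C\|Pu\| .
\end{equation}
The commutators $F^{\alpha\gamma}=i[\pi^\alpha,\pi^\gamma]$ and $\mathcal E^\alpha=i[K,\pi^\alpha]$ are zero or, up to sign, components of the magnetic and electric fields. With $|\cdot|$ denoting the norm in the fiber, we therefore have the pointwise bound
\begin{equation}\label{eq:fields}
|F^{\alpha\gamma}u(X)|+|\mathcal E^\alpha u(X)|\le C|K^{1/2}u(X)| .
\end{equation}

\begin{lemma}\label{lem:carl}
There are $r_0\in(0,1/2]$, $\tau_0$ and $C$ with the following property. Let $X_0\in\R^d$, $r=|X-X_0|$ and $\varphi=r-\log r$. Then for $\tau\ge\tau_0$ and all $u\in\HH_2$ with compact support in $\{0<r<r_0\}$,
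$$
\tau^{3/2}\|r^{-1/2}e^{\tau\varphi}u\|\le C\|re^{\tau\varphi}H'u\| .
$$
\end{lemma}

\begin{proof}
We write $X$ for $X-X_0$. No constant will depend on $X_0$, on $r_0\le1/2$ or on $\tau\ge1$. After mollifying in $X$ and cutting off in $\Hf$, we may assume that $u$ is smooth with values in the domain of every power of $\Hf$. This class is invariant under $\pi^\alpha$ and $K$, which justifies the computations below.

Put $y=r^{-1}e^{\tau\varphi}u$ and $Y=-\tau(1-r)X$. Then $re^{\tau\varphi}Pu=(L_1+iL_2)y$ with the symmetric operators
\begin{align*}
L_1&=rPr-\tau^2(1-r)^2=\pi\cdot r^2\pi+r^2K-\tau^2(1-r)^2-(d-1),\\
L_2&=Y\cdot\pi+\pi\cdot Y .
\end{align*}
Hence
\begin{equation}\label{eq:sq}
\|re^{\tau\varphi}Pu\|^2\ge\|L_1y\|^2+\inn{y,i[L_1,L_2]y}.
\end{equation}
We set
\begin{gather*}
a_0=\|r^{1/2}y\|,\qquad a_1=\|r^{3/2}\pi y\|,\qquad a_2=\|rK^{1/2}y\|,\\
\mathcal N^2=\|L_1y\|^2+\tau^3a_0^2+\tau a_2^2 .
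\end{gather*}
From $a_0\|L_1y\|\ge\re\inn{ry,L_1y}\ge a_1^2-a_0a_1-(\tau^2+d)a_0^2$ we obtain
\begin{equation}\label{eq:a1}
\tau a_1^2\le C\mathcal N^2 .
\end{equation}

\noindent
\underline{Step 1: The commutator.} For a scalar function $f$ we have $i[f,L_2]=-2Y\cdot\nabla f$. Thus
\begin{align*}
i[-\tau^2(1-r)^2,L_2]&=4\tau^3r(1-r)^2,\\
i[r^2,L_2]&=4\tau(1-r)r^2,\\
i[r^2K,L_2]&=4\tau(1-r)r^2K+2r^2\,Y\cdot\mathcal E .
\end{align*}
Since $\partial_\alpha Y^\gamma=-\tau(1-r)\delta_{\alpha\gamma}+\tau X^\alpha X^\gamma/r$, we also have
$$
i[\pi^\alpha,L_2]=-2\tau(1-r)\pi^\alpha+\frac{\tau X^\alpha}r\big(2X\cdot\pi-i(d+1)\big)+2\sum_\gamma Y^\gamma F^{\alpha\gamma}.
$$
We insert these formulas in
$$
\inn{y,i[\pi\cdot r^2\pi,L_2]y}=\sum_\alpha\big\{2\re\inn{r^2\pi^\alpha y,i[\pi^\alpha,L_2]y}+\inn{\pi^\alpha y,i[r^2,L_2]\pi^\alpha y}\big\}.
$$
The two terms containing $\tau(1-r)r^2|\pi y|^2$ cancel, and the term $4\tau\|r^{1/2}X\cdot\pi y\|^2$ is nonnegative. With \eqref{eq:fields} and $r\le r_0\le1/2$ we arrive at
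$$
\inn{y,i[L_1,L_2]y}\ge\tau^3a_0^2+\tau a_2^2-C\tau\big(a_0a_1+r_0^{1/2}a_1a_2+a_0a_2\big).
$$
By \eqref{eq:a1} the error is at most $C(\tau^{-1}+r_0^{1/2})\mathcal N^2$. For small $r_0$ and large $\tau$, \eqref{eq:sq} therefore gives
\begin{equation}\label{eq:carlP}
\mathcal N\le2\|re^{\tau\varphi}Pu\| .
\end{equation}

\noindent
\underline{Step 2: The potentials.} On the ball $\{r<r_0\}$, each term $v(x_l)$ or $w(x_l-x_{l'})$ coincides with a function $V\in L^2(\R^3)$ of the variable $x_l$ or $x_l-x_{l'}$. Its norm satisfies $\|V\|_{L^2}\le\epsilon(r_0)$, where $\epsilon(r_0)\to0$ as $r_0\to0$, uniformly in $X_0$. Computing a Hilbert--Schmidt norm in that variable gives
\begin{equation}\label{eq:HS}
\|Vu'\|\le C\epsilon(r_0)\,b^{-1/2}\|(b^2-\Delta)u'\|\qquad(b>0,\ u'\in\HH_2).
\end{equation}
Let $\sum_\ell\vartheta_\ell^2=1$ be a smooth dyadic partition, with $\ell\in2^{\mathbb Z}$ and $\vartheta_\ell$ supported in the shell $\{\ell/2\le r\le2\ell\}$. Let $\|\cdot\|_{(\ell)}$ be the $L^2$ norm over this shell. We have $P\vartheta_\ell r^2y=\vartheta_\ell\,rPry+[P,\vartheta_\ell r]ry$. Hence \eqref{eq:ell} gives
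$$
\|\vartheta_\ell r^2y\|_2\le C\big(\|L_1y\|_{(\ell)}+\tau^2\|y\|_{(\ell)}+\|r\pi y\|_{(\ell)}\big).
$$
Using \eqref{eq:HS} with $b=\tau/\ell$, we find
$$
\|V\vartheta_\ell r^2y\|\le C\epsilon(r_0)(\ell/\tau)^{1/2}\big(\|L_1y\|_{(\ell)}+\tau^2\|y\|_{(\ell)}+\|r\pi y\|_{(\ell)}\big).
$$
Only $\ell\le1$ occurs. We square, sum over $\ell$ and use \eqref{eq:a1}. The result is $\|Vr^2y\|\le C\epsilon(r_0)\mathcal N$.

\medskip\noindent
\underline{Step 3: Conclusion.} The remaining terms of $H'-P$ are field operators and a constant. Applied to $r^2y$, they have norm at most $Cr_0a_2$. Since $H'-P$ commutes with functions of $X$,
$$
\|re^{\tau\varphi}(H'-P)u\|=\|(H'-P)r^2y\|\le C(\epsilon(r_0)+r_0)\mathcal N .
$$
For small $r_0$ this is absorbed in \eqref{eq:carlP}. The lemma follows, because $a_0=\|r^{-1/2}e^{\tau\varphi}u\|$ and $\tau^{3/2}a_0\le\mathcal N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ucp}]
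Let $X_0$ be a point of density one of $Z=\{X:\psi(X)=0\}$, and let $B_\ell$ be the ball of radius $\ell\le1$ around it. We first show that $\psi$ vanishes to infinite order at $X_0$, by the argument of \cite{FG}.

Let $\chi_\ell$ be a rescaled smooth cutoff which equals one on $B_\ell$ and is supported in $B_{2\ell}$. From $H'\psi=0$ we get $\inn{\chi_\ell\psi,H'\chi_\ell\psi}=\||\nabla\chi_\ell|\psi\|^2$. Since $H'$ has form domain $\HH_1$,
\begin{equation}\label{eq:cacc}
\|\chi_\ell\psi\|_1\le C\ell^{-1}\|\psi\|_{L^2(B_{2\ell})}.
\end{equation}
The inequalities of H\"older and Sobolev, applied to $|\chi_\ell\psi|$, now give
$$
\|\psi\|_{L^2(B_\ell)}\le C\ell^{-1}|B_\ell\setminus Z|^{1/d}\,\|\psi\|_{L^2(B_{2\ell})}.
$$
The prefactor tends to zero with $\ell$. By iteration, $\|\psi\|_{L^2(B_\ell)}$ vanishes faster than any power of $\ell$. By \eqref{eq:cacc}, so does $\|\pi\psi\|_{L^2(B_\ell)}$.

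Let $r_1=r_0/3$ and $\chi=\chi_{r_1}(1-\chi_\ell)$, and apply Lemma~\ref{lem:carl} to $u=\chi\psi$. We have $H'u=-2i\nabla\chi\cdot\pi\psi-(\Delta\chi)\psi$. For fixed $\tau$, the contribution of $B_{2\ell}$ to the right side tends to zero with $\ell$. What remains is supported in $\{r\ge r_1\}$. Since $\varphi$ decreases on $(0,1)$, we obtain $\tau^{3/2}\|\psi\|_{L^2(B_{r_1})}\le C$ for all large $\tau$. So $\psi=0$ on $B_{r_1}$.

Every point of this ball is again a density point of $Z$, and $r_1$ does not depend on $X_0$. Repeating the argument gives $\psi=0$.
\end{proof}

\begin{remark}
This section also applies to $\kappa=0$. It then gives unique continuation for many-body Schr\"odinger operators with $v,w\in L^2+L^\infty$, whereas \cite{Ga} assumes $L^p_{\rm loc}$ with $p>2$.
\end{remark}

\appendix

\section{A lemma about boundary values}

In the Abelian limit only the spectral parameter becomes complex. The following lemma allows the photon momenta to follow it.

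\begin{lemma}\label{lem:bv}
Let $I$ be a bounded open interval and $b>0$. Let $F(\zeta,z)$ be analytic for $\zeta\in I+i(-b,b)$ and $\im z>0$, with $|F(\zeta,z)|\le C(1+1/\im z)$. Suppose that
$$
\lim_{\eta\downarrow0}\int\varphi(x)F(x,x+i\eta)\,dx=0\qquad\text{for all }\varphi\in C_c^\infty(I).
$$
Then $F(\zeta,\zeta)=0$ on $I+i(0,b)$.
\end{lemma}

\begin{proof}
Put $\tilde\varphi(x+iy)=\chi(y)(\varphi(x)+iy\varphi'(x))$, where $\chi\in C_c^\infty((-b/2,b/2))$ equals one near zero. Then $|\bar\partial\tilde\varphi|\le C|y|$. If $G$ is analytic near $\operatorname{supp}\tilde\varphi\cap\{y\ge0\}$, Stokes' theorem gives
$$
\int\varphi(x)G(x)\,dx=2i\iint_{y>0}G\,\bar\partial\tilde\varphi\,dx\,dy .
$$
Apply this to $G(\zeta)=F(\zeta,\zeta+i\eta)$ and to $G(\zeta)=F(\zeta+i\eta,\zeta+i\eta)$. By dominated convergence, the right sides have the same limit as $\eta\downarrow0$. Hence the distributional boundary value of $F(\zeta,\zeta)$ on $I$ is zero. An analytic function which is bounded by a power of $1/\im\zeta$ and has boundary value zero on an interval vanishes identically \cite[Theorem 3.1.15]{Ho2}.
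\end{proof}

\end{document}
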